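\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\cP}{\mathcal P}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\title{Perimeter against fractional perimeter in the plane:\\ the minimizers at every mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We solve the planar isoperimetric problem in which a fractional perimeter is subtracted from the usual perimeter, for every order $s\in(0,1)$ and every mass. The disk is the only minimizer up to the mass at which it ties with two distant disks, and beyond this mass there is no minimizer. Generalized minimizers consist of an explicit number of equal disks, so fingers never form. We deduce the optimal constant in the inequality $P_s(E)\le C\,P(E)^s|E|^{1-s}$ and show that disks are its only extremals. This answers, in dimension two, the questions left open by Mellet and Wu.
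\end{abstract}

\section{Introduction}
\subsection{Setting of the problem}
For $s\in(0,1)$, $\alpha>0$ and $E\subset\R^2$, let
\[
\F_{s,\alpha}(E)=P(E)-\alpha s(1-s)P_s(E),\qquad
P_s(E)=\iint\frac{|\chi_E(x)-\chi_E(y)|}{|x-y|^{2+s}}\,dx\,dy .
\]
Mellet and Wu \cite{MW} arrived at this energy from a model of cell motility. They studied the problem
\begin{equation}\label{min}
\inf\{\F_{s,\alpha}(E)\,;\,|E|=m\}
\end{equation}
and its version for families of sets which do not interact,
\begin{equation}\label{minG}
\inf\Big\{\sum_i\F_{s,\alpha}(E_i)\,;\,\sum_i|E_i|=m\Big\}.
\end{equation}
For small $m$ the disk solves \eqref{min}, see \cite{DNRV,MW}. For large $m$, it is shown in \cite{MW} that the mass either splits or forms long fingers of bounded width. That paper leaves open which of the two occurs. It ties the answer to a second open question: is the best constant in
\begin{equation}\label{GN}
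s(1-s)P_s(E)\le\mu_{2,s}\,P(E)^s|E|^{1-s}
\end{equation}
attained? We answer both questions, and we solve \eqref{min} and \eqref{minG} for all $m$.

\subsection{Related functionals and earlier work}
The model problem of this kind is the liquid drop model, whose repulsion has the locally integrable kernel $|x|^{-\lambda}$, $0<\lambda<n$. Cutting arguments rule out large minimizers when $\lambda\le2$ \cite{KM,FN}. The exact threshold for the Coulomb kernel in $\R^3$ was found by Chodosh and Gianocca \cite{CG}. Luo and Wei \cite{LW} treated $\lambda=1$ in the plane (see also \cite{Cr}), and Deng and Luo \cite{DL} treated $0<\lambda<3$ in $\R^3$.

Here $n=2$ and $\lambda=2+s$. Averaging over cuts no longer bounds the length of a finger. Moreover, the two terms of the energy cancel to leading order as $s\to1$, so the estimates have to be exact at small scales. The sharp bound of $P_s$ by $P^{2-s}$ is due to Frank and Ivanisvili \cite{FI} and to Lin et al.\ \cite{LY}. It follows from the sharp form of \eqref{GN} and the isoperimetric inequality, but does not locate the threshold.

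We write $P_s$ as a superposition of screened energies and bound each of them with a test function that depends on the distance to a curve. This is the method of parallels of Makai, P\'olya, Payne and Weinberger \cite{PW}. Transplanted trial potentials also appear in \cite{Cr}. Taking the curve to be $\partial E$ excludes long sets, but is not enough near the disk. There we add two ingredients. First, we use the distance to a smoothed curve, possibly with self-intersections, obtained from Hurwitz's Fourier expansion of $\partial E$. Second, we use the stationarity of a minimizer under linear maps to limit the share of its isoperimetric deficit carried by the modes for which smoothing helps least.

\section{Main results}
Let
\[
\beta_s:=s(1-s)P_s(B_1)=2^{3-s}\pi^{3/2}\frac{\Gamma(\frac{3-s}2)}{\Gamma(2-\frac s2)},\qquad
t_N=\frac{\sqrt{N+1}-\sqrt N}{(N+1)^{s/2}-N^{s/2}},
\]
and put $m_0=0$ and $m_N=\pi\big(2\pi t_N/(\alpha\beta_s)\big)^{2/(1-s)}$ for $N\ge1$. Sets are identified up to translations and null sets.

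\begin{theorem}\label{T1}
Let $s\in(0,1)$ and $\alpha>0$. If $m\le m_1$, the disk is the unique minimizer of \eqref{min}. If $m>m_1$, then \eqref{min} has no minimizer.
\end{theorem}

In particular, the upper bound for the constant $\gamma_1^*$ given after \cite[Theorem 2.4]{MW} is an equality in the plane. The next result describes what replaces the minimizer.

\begin{theorem}\label{T2}
If $m_{N-1}<m<m_N$, the unique minimizer of \eqref{minG} consists of $N$ disks of area $m/N$. If $m=m_N$, there are exactly two minimizers, made of $N$ and of $N+1$ equal disks.
\end{theorem}

For a set with $|E|=|B_R|$ we write
\[
p=p(E)=\frac{P(E)}{P(B_R)},\qquad \cP=\cP(E)=\frac{P_s(E)}{P_s(B_R)}.
\]
Let $\Lambda$ be the piecewise affine function on $[1,\infty)$ which interpolates $p^s$ at the points $\sqrt N$, $N\ge1$.

\begin{theorem}\label{T3}
Every planar set of finite perimeter and finite positive area satisfies $\cP\le\Lambda(p)\le p^s$. The first inequality is strict unless the set is a disk. In particular
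\[
\mu_{2,s}=2^{3-2s}\sqrt\pi\;\frac{\Gamma(\frac{3-s}2)}{\Gamma(2-\frac s2)},
\]
and equality holds in \eqref{GN} exactly for disks.
\end{theorem}

With the above notation,
\begin{equation}\label{norm}
\F_{s,\alpha}(E)=2\pi R\,(p-t\,\cP),\qquad t=\frac{\alpha\beta_sR^{1-s}}{2\pi},
\end{equation}
and $m=m_N$ corresponds to $t=t_N$. The three theorems follow from two propositions.

\begin{proposition}\label{long}
If $E$ is a bounded connected open set with $C^1$ boundary and $p\ge\sqrt2$, then $\cP<\Lambda(p)$.
\end{proposition}

\begin{proposition}\label{short}
If $t\le t_1$, no minimizer of \eqref{min} satisfies $1<p<\sqrt2$.
\end{proposition}

Both proofs end with finitely many inequalities between explicit numbers, most of them built from the modified Bessel functions $I_0,I_1,K_0,K_1$. These numbers do not depend on $s$. They are tabulated where they are used, and seven significant digits of the Bessel functions suffice to reproduce them.

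\medskip
\noindent{\bf Notation:} We write $q=1-s$, $d=p-1$, $x=1-p^{-2}$ and $B(k)=I_1(k)K_1(k)$. Sums over $k$ run over $k\in2^{\mathbb Z}$. The function $s\mapsto(2^{s/2}-1)/s$ is convex, and its tangent at $s=1$ gives
\begin{equation}\label{t1}
1/t_1\ge s(1-cq),\qquad c:=0.1833 .
\end{equation}

\noindent{\bf Outline of the rest of the paper:} Section \ref{sec:thm} derives the theorems from the propositions. Section \ref{sec:scr} introduces the screened energies, and Section \ref{sec:long} proves Proposition \ref{long}. Sections \ref{sec:prop} and \ref{sec:smooth} contain the two ingredients described above. They are combined in Section \ref{sec:short} to prove Proposition \ref{short}.

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{sec:thm}
We use three results of \cite{MW}. Problem \eqref{minG} has a minimizer, and each minimizer has finitely many members (Theorem 2.5 there). A minimizer of \eqref{min} is bounded and indecomposable (Proposition 4.3). In the plane, its boundary is of class $C^1$ (Theorem 4.5). Clearly each member of a minimizer of \eqref{minG} solves \eqref{min} for its own mass.

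A family of $N$ equal disks at infinite distance has $(p,\cP)=(\sqrt N,N^{s/2})$. So a minimizer of \eqref{min} satisfies $p-t\cP\le\sqrt N-tN^{s/2}$ for all $N$. Taking $N=1$, or a convex combination of two consecutive inequalities, we get
\begin{equation}\label{comp}
\cP\ge1+d/t,\qquad\cP\ge\Lambda(p).
\end{equation}
By Proposition \ref{long}, every minimizer has $p<\sqrt2$.

Next we minimize among finite families of disks. Consider two disks whose areas have ratio $e^{4w}$, $w\ge0$. Along this family $p$ decreases in $w$, and
\[
\frac{d\cP}{dp}=(2-s)(2\cosh2w)^{-q/2}\,\frac{\sinh sw}{\sinh w}
\]
decreases strictly in $w$. Thus $p-t\cP$ is strictly concave in $p$, and two unequal disks are beaten by one disk or by two equal disks. So optimal families consist of equal disks. By strict concavity of $p^s$, the number $N$ is optimal exactly when $m_{N-1}\le m\le m_N$.

If $m\le m_1$, Proposition \ref{short} shows that all members of a minimizer of \eqref{minG} are disks. Hence one disk solves \eqref{minG}, and therefore \eqref{min}. It is the only solution of \eqref{min}, again by Proposition \ref{short}. At $m=m_1$ this says that $\cP<1+d/t_1$ for every set other than a disk. Since $\Lambda(p)=1+d/t_1$ for $p\le\sqrt2$, it follows from \eqref{comp} that a minimizer of \eqref{min} of any mass is a disk. Together with the previous paragraph, this proves Theorems \ref{T1} and \ref{T2}.

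Finally, let $\sqrt N\le p(E)\le\sqrt{N+1}$ and dilate $E$ to have area $m_N$. Theorem \ref{T2} gives $p-t_N\cP\ge\sqrt N-t_NN^{s/2}$, that is, $\cP\le\Lambda(p)$. In case of equality $E$ solves \eqref{min}, so it is a disk. \qed

\section{Screened energies}\label{sec:scr}
\subsection{A dyadic decomposition of $P_s$}
Let $H_E(r)$ be the mean of $|E\setminus(E+re)|$ over unit vectors $e$. Then
\begin{gather*}
P_s(E)=4\pi\int_0^\infty H_E(r)\,r^{-1-s}dr,\qquad H_{B_R}'(r)=\sqrt{(4R^2-r^2)_+},\\
H_E(r)\le H^\sharp(r):=\min\{P(E)r/\pi,\,|E|\}.
\end{gather*}
When the area is given, $\cP[H]$ denotes the value of $\cP$ computed with a function $H$ in place of $H_E$. In terms of the digamma function $\psi$, the second derivative of $\log\beta_s$ is $\frac14[\psi'(\frac{3-s}2)-\psi'(2-\frac s2)]\in(0,0.18)$. Also $\beta_0=4\pi^2$ and $\beta_1=8\pi$. Hence
\begin{equation}\label{crude}
\beta_s\le4\pi^2(2/\pi)^s,\qquad
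\cP\le\cP[H^\sharp]=\frac{4\pi^2(2/\pi)^s}{\beta_s}\,p^s\le e^{0.09sq}p^s .
\end{equation}

For $k>0$ put $Y_k[H]=\int_0^\infty H(r)k^2K_0(kr)\,r\,dr$. Since $\frac{k^2}{2\pi}K_0(k|\cdot|)$ is the kernel of $(1-k^{-2}\Delta)^{-1}$,
\begin{equation}\label{var}
Y_k(E):=Y_k[H_E]=\min_{u\in H^1(\R^2)}\int k^{-2}|\nabla u|^2+(u-\chi_E)^2 .
\end{equation}
We have $Y_k(B_R)=2\pi R^2B(kR)$ and $Y_k(E)\le\min\{P(E)/2k,\,|E|\}$.

\begin{lemma}\label{dyadic}
Let $|E|=\pi v$. For $H\ge0$,
\[
\frac{\log2}\pi\sum_kk^sY_k[H]\le1.001\,\frac{v^{1-s/2}}{sq}\,\cP[H].
\]
If $H_E\le\bar H$, $0\le H_*\le\bar H$ and $\cP(E)\ge\cP[H_*]$, then
\[
\frac{\log2}\pi\sum_kk^s\big(Y_k[H_*]-Y_k(E)\big)\le0.00044\,\frac{v^{1-s/2}}{sq}\big(\cP[\bar H]-\cP[H_*]\big).
\]
\end{lemma}
\begin{proof}
The Poisson summation formula in the variable $\log k$ gives
\[
\log2\sum_k(kr)^{2+s}K_0(kr)=c_s(1+\epsilon(r)),\qquad c_s=2^s\Gamma(1+s/2)^2,
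\]
where, with $y_n=\pi n/\log2$,
\[
|\epsilon|\le2\sum_{n\ge1}\frac{|\Gamma(1+\frac s2+iy_n)|^2}{\Gamma(1+\frac s2)^2}\le2\sum_{n\ge1}\frac{1+4y_n^2}{\cosh\pi y_n}<0.00022 .
\]
Here we used that $|\Gamma(a+iy)|/\Gamma(a)$ increases with $a$. The function $c_s\beta_s$ is log-convex and equals $4\pi^2$ at $s=0$ and $s=1$. So $c_s\int Hr^{-1-s}dr\le\pi v^{1-s/2}\cP[H]/(sq)$ for $H\ge0$, which gives the first claim. For the second, the term without $\epsilon$ is nonpositive. The error is estimated by means of $|H_*-H_E|\le(\bar H-H_*)+(\bar H-H_E)$.
\end{proof}

\subsection{Profiles}
We insert in \eqref{var} functions $U(\delta)$ of a signed distance $\delta$, which is negative inside. The profile $U$ is nonincreasing and equals a constant $1-\sqrt\nu$ for $\delta\le-T$. We associate with it the nonnegative density
\[
g(\delta)=\begin{cases}k^{-2}U'^2+U^2,&\delta>0,\\ k^{-2}U'^2+(1-U)^2-\nu,&\delta<0,\end{cases}
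\]
which vanishes for $\delta<-T$.

Our main profiles are the solutions for the annulus $\rho<r<1$ with a Neumann condition at $r=\rho$. Let $0\le\rho<1$, $T=1-\rho$, $r=1+\delta$ and $h=I_1(k\rho)/K_1(k\rho)$. Set
\[
U=\begin{cases}k\,[I_1(k)-hK_1(k)]\,K_0(kr),&r\ge1,\\ 1-kK_1(k)\,[I_0(kr)+hK_0(kr)],&\rho\le r\le1.\end{cases}
\]
By the Wronskian identity $U$ is $C^1$. Moreover $|U'|$ is largest at $\delta=0$. We write
\begin{equation}\label{data}
\begin{gathered}
U_1=U|_{r=1},\qquad b=\max|U'|=k^2K_1(k)[I_1(k)-hK_1(k)],\qquad \nu=\Big(\frac{K_1(k)}{\rho K_1(k\rho)}\Big)^2,\\
A=1-2U_1-\nu,\qquad A_+=b^2/k^2-U_1^2 .
\end{gathered}
\end{equation}
For $\rho=0$ it is understood that $h=0$ and $\nu=k^2K_1(k)^2$. Then
\begin{equation}\label{mom}
\int_\R g=A,\qquad\int_0^\infty g=A_+,\qquad2\int_\R\delta g=\frac{2b}{k^2}-2A-\nu(1-\rho^2).
\end{equation}
Indeed, $W=2k^{-2}U'^2-g$ satisfies $(rW)'=-g$ for $r\ne1$. It vanishes at $r=\rho$, and jumps from $A_+-A$ to $A_+$ at $r=1$. This gives the first two identities. The third holds because the radial energy of $U$ on $\{r>\rho\}$ is $2\pi b/k^2$.

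Integrals of $g(\delta)$ are estimated by the coarea formula and Sz.-Nagy's inequalities \cite{Nagy}. Let $\Omega$ be a connected open set whose boundary is piecewise $C^1$ and has length $L$. For a.e.\ $y>0$, the length of $\{z\in\Omega\,;\,\mathrm{dist}(z,\partial\Omega)=y\}$ is at most
\begin{equation}\label{nagy}
\begin{cases}(L+2\pi(n-1)y)_+&\text{if $\Omega$ is bounded and has $n$ holes,}\\ L+2\pi y&\text{if $\R^2\setminus\Omega$ is compact and connected.}\end{cases}
\end{equation}
In particular, a Jordan domain with area $\pi v$ and perimeter $2\pi\ell\ge2\pi(1-\rho)$ satisfies
\begin{equation}\label{PW}
Y_k(E)/\pi\le\Phi_k:=\frac{2b}{k^2}+2A(\ell-1)+\nu\,(v-1+\rho^2).
\end{equation}

\section{Proof of Proposition \ref{long}}\label{sec:long}
We first show that holes do not spoil the method of parallels.

\begin{lemma}\label{holes}
Let $U$ be a profile and $r_0=2(1-\sqrt\nu)^{-2}\int g$. Assume that
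\begin{equation}\label{hc}
\int(\delta-r_0)_+\,g\le\int\delta g .
\end{equation}
Then every bounded connected $C^1$ domain with $|E|\ge\pi T^2$ satisfies
\[
Y_k(E)\le\nu|E|+P(E)\int g+2\pi\int\delta g .
\]
\end{lemma}
\begin{proof}
Let the holes have perimeters $2\pi r_i$. Fill those with $r_i\le r_0$, and let $\delta$ be the signed distance to the resulting set $E'$. Since $2U-1+\nu\le(1-\sqrt\nu)^2$, the function $U(\delta)$ has energy at most
\[
\nu|E|+\int_{\R^2}g(\delta)+(1-\sqrt\nu)^2|E'\setminus E| .
\]
By the isoperimetric inequality and the choice of $r_0$, the last term is at most $(P(E)-P(E'))\int g$. Suppose that $E'$ has $n$ holes. Applying \eqref{nagy} in $E'$, in each hole and in the exterior, we find
\[
\int_{\R^2}g(\delta)\le P(E')\int g+2\pi(1-n)\int\delta g+2\pi\sum_{r_i>r_0}\int(\delta-r_i)_+\,g .
\]
When $n=0$ we have used $P(E')\ge2\pi T$. Now apply \eqref{hc}.
\end{proof}

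Dilate $E$ so that $P(E)=2\pi\ell$ and $|E|=\pi\ell/2$. Then $p^2=2\ell$ and $\ell\ge1$. The function $H_0=2\ell H_{B_{1/2}}$ satisfies $H_0\le H^\sharp$, $\cP[H_0]=p^s$ and $Y_k[H_0]=\pi\ell B(k/2)$. Put
\[
D_k=\ell B(k/2)-Y_k(E)/\pi,\qquad\Sigma=\frac{2\log2}{\ell}\sum_k(k/2)^sD_k .
\]
For $\sqrt N\le p\le\sqrt{N+1}$, the error formula for linear interpolation gives
\[
\Lambda(p)\ge p^s(1-sq\,\epsilon_p),\qquad \epsilon_p=\frac{(p-\sqrt N)(\sqrt{N+1}-p)}{2N}.
\]
Suppose that $\cP\ge\Lambda(p)$. Apply Lemma \ref{dyadic} with $H_*=p^{-s}\Lambda(p)H_0$ and $\bar H=H^\sharp$. In view of \eqref{crude} it yields
\begin{equation}\label{up}
\Sigma\le1.002\,\epsilon_p+0.00005 .
\end{equation}

We now bound $\Sigma$ from below. For $1/4\le k\le4$ we use the profile with $\rho^2=1/2$. For $k=8$ we use the profile of a strip, with $T=1/4$ and $\nu=e^{-4}$:
\[
U=1-e^{-2}\cosh(8\delta+2)\ \text{ on }[-T,0],\qquad U=\tfrac12(1-\nu)e^{-8\delta}\ \text{ on }[0,\infty).
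\]
For this profile $\int g=(1-5\nu)/16$ and $\int\delta g=\nu/32$. In all six cases $g(\delta)\le g(0^+)e^{-2k\delta}$ for $\delta>0$. So \eqref{hc} follows from the numerical inequalities
\[
\frac{g(0^+)e^{-2kr_0}}{4k^2}<0.0004,\qquad\int\delta g>0.0005 .
\]
Lemma \ref{holes} gives $D_k\ge D_k'+D_k''(\ell-1)$, with the following values.
\[
\begin{array}{c|cccccc}
k&1/4&1/2&1&2&4&8\\\hline
10^5D_k'&364&726&1012&719&0&-203\\
10^5D_k''&955&1834&2507&1922&0&-89
\end{array}
\]
For the other values of $k$ we use $Y_k\le\min\{P/2k,|E|\}$, together with
\[
\sum_{k\ge16}\big(1-kB(k/2)\big)<0.008,\qquad\sum_{k\le1/8}\big(\tfrac12-B(k/2)\big)<0.0045 .
\]
The terms with $k\le1/8$ thus contribute at least $-0.0045\,\ell\,16^{-s}$ to $\sum(k/2)^sD_k$.

The resulting lower bound for $\Sigma$ is smallest at $s=1$. This is true term by term for $k\ge1/4$. For the remaining contribution, note that $16^{-s}-\frac1{16}\le\frac54(4^{-s}-\frac14)$, so its variation is absorbed by that of the term $k=1/2$. Setting $s=1$ we obtain
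\[
\Sigma\ge0.0029+0.038\,(1-2/p^2).
\]
If $p\ge\sqrt3$, then $\epsilon_p<0.004$, which contradicts \eqref{up}. If $p=\sqrt2+y\le\sqrt3$, then $1-2/p^2\ge1.04y$. In this case \eqref{up} implies $0.0028-0.041y+0.25y^2\le0$, which is impossible. \qed

\section{Topology and anisotropy of minimizers}\label{sec:prop}
In this section $E$ is a minimizer with $t\le t_1$ and $1<p<\sqrt2$, rescaled so that $|E|=\pi$.

\begin{lemma}\label{jordan}
$E$ is a Jordan domain.
\end{lemma}
\begin{proof}
Let $G$ be the union of the holes, $\Omega=E\cup G$, and suppose that $|G|=\pi h>0$. Since $\sqrt{1+h}+\sqrt h\le p$, we have $h\le1/8$. Moreover $P(\Omega)+P(G)=P(E)$. By rearrangement and \eqref{crude},
\[
P_s(\Omega)+P_s(G)-P_s(E)=4\int_G\int_{\Omega^c}\frac{dy\,dz}{|y-z|^{2+s}}\ge\frac{8\pi^2h}{s(1+h)^{s/2}}\ge2qh\,a^sP_s(B_1),
\]
with $a=1.48$. Place $\Omega$ and $G$ far apart and shrink them by the factor $\lambda=\sqrt{1+2h}$. Minimality gives
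\[
\frac pt(\lambda-1)\lambda^q+q(\lambda^2-1)a^s\le\cP\,(\lambda^{2-s}-1).
\]
Divide by $\int_1^\lambda y^qdy$ and use \eqref{t1} and \eqref{crude}:
\[
sp(1-cq)+2qa^s\le(2-s)\,e^{0.09sq}p^s .
\]
The inequality of arithmetic and geometric means now yields
\[
2\log a+\log(1-c)-\log p\le0.18 .
\]
But the left side exceeds $0.23$.
\end{proof}

Write $p=\cosh u$, so that $\sqrt x=\tanh u$, and let $R=e^{-u}$. Then $2pR-R^2=1$. Integrating \eqref{nagy} shows that $E$ contains a disk of radius $R$; this is Bonnesen's inequality. Let $\eta$ be the modulus of the mean, over $\partial E$, of the square of the unit tangent viewed as a complex number. Finally let
\begin{equation}\label{Hstar}
H_*=H_{B_1}+\frac d{\sqrt2-1}\big(2H_{B_{1/\sqrt2}}-H_{B_1}\big),\qquad\text{so that }\cP[H_*]=\Lambda(p).
\end{equation}

\begin{lemma}\label{aniso}
{\rm(i)} There is a function $\bar H\ge\max\{H_E,H_*\}$ such that
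\[
\cP[\bar H]-\Lambda(p)\le1.2\,sqd .
\]
{\rm(ii)} If $p\le1.29$, then $\eta\le\beta\sqrt x$ with $\beta=1$. One can take $\beta=0.97$ if $p\le1.04$ or $p\ge1.12$, and $\beta=0.94$ if $p\ge1.16$.
\end{lemma}
\begin{proof}
Fix a direction $e$, and let $\vartheta$ be the angle between $e$ and the tangent to $\partial E$. Let $S_e(r)$ be the number of chords of $E$ longer than $r$, integrated over the lines parallel to $e$. Then $|E\setminus(E+re)|\le\int_0^rS_e$.

For almost every $e$, the total length of the section of $E$ by such a line is an absolutely continuous function of the line. It starts and ends at $0$, and reaches $2R$. Fix $r=2R\sin\varphi<2R$, and let $\Gamma'$ be the part of $\partial E$ lying on lines whose section has length at most $r$. Then
\[
\int_{\Gamma'}|\cos\vartheta|\ge2r,\qquad S_e(r)\le\frac12\int_{\partial E\setminus\Gamma'}|\sin\vartheta| .
\]
Consequently
\[
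S_e(r)+r\tan\varphi\le\frac12\int_{\partial E}\max\{|\sin\vartheta|,\,\tan\varphi\,|\cos\vartheta|\}.
\]
As a function of $\vartheta$, the integrand has mean $2/(\pi\cos\varphi)$. Its product with $\cos2\vartheta$ has mean $-2\cos2\varphi/(3\pi\cos\varphi)$.

Rotate $E$ so that the mean of the squared tangent equals $\eta$, and identify $e$ with its angle. For $j\in\{0,1\}$, the mean of $(1-j\cos2e)S_e(r)$ is then at most
\[
\bar S_j(r)=\frac2{\cos\varphi}\Big(p+\frac{jp\eta}3\cos2\varphi-R\sin^2\varphi\Big).
\]
Note that $\int_0^{2R}\bar S_j=\pi=|E|$. So the mean $H_j(r)$ of $(1-j\cos2e)|E\setminus(E+re)|$ satisfies $H_j\le\bar H_j:=\int_0^{\min(r,2R)}\bar S_j$. Using $(1+q)\int_0^{\pi/2}\sin^{2-s}=q\int_0^{\pi/2}\sin^{-s}$, we compute
\[
\cP[\bar H_j]=e^{-qu}\Big(\cosh u+q\sinh u+\frac{jsp\eta}3\Big).
\]
Let $f(y)=(1-e^{-qy})/q$. Differentiation in $u$ shows that
\begin{equation}\label{N}
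\cP[\bar H_0]-1-s(1-cq)d=sq\int_0^u\big(1+c-(1+q)f(y)\big)\sinh y\,dy .
\end{equation}

Take $\bar H=\bar H_0$. The bound in (i) follows from \eqref{N} and \eqref{t1}. For $r<2R$ we have $2H'_{B_{1/\sqrt2}}\le H'_{B_{\sqrt2}}$, and $H'_{B_a}\le(2a-r\sin\varphi)/\cos\varphi$ whenever $a\ge1$. Thus $H_*'\le\bar S_0$ there. Since $H_*\le\pi$, we get $H_*\le\bar H$.

For (ii), apply the maps $\mathrm{diag}(e^\epsilon,e^{-\epsilon})$ to $E$. At $\epsilon=0$ the derivative of $p$ is $p\eta$, and that of $\cP$ is $(2+s)(\cP[H_1]-\cP)$. Stationarity and \eqref{comp} give
\[
1+\frac1t\Big(d+\frac{p\eta}{2+s}\Big)\le\cP[H_1]\le\cP[\bar H_1].
\]
We insert \eqref{t1} and \eqref{N}, and use $(1-3c)/(2+s)\ge0.15$. This gives
\[
\frac{p\eta}3\big(0.15+f(u)\big)\le\int_0^u\big(1+c-(1+q)f(y)\big)\sinh y\,dy .
\]
Write $u/f(u)=1+\sigma$. Since $u\le3/4$, we have $0\le\sigma\le\frac9{16}qu$. By concavity, $(1+\sigma)f(y)\ge y$ on $[0,u]$. Also $q\int_0^uy\sinh y\,dy\ge\frac23qud\ge(1+c)\sigma d$. Multiplying by $1+\sigma$, we obtain a bound which is free of $s$:
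\[
\frac{p\eta}3(0.15+u)\le(1+c)(\cosh u-1)-u\cosh u+\sinh u .
\]
Subtract the right side from $\frac\beta3(0.15+u)\sinh u$. For $\beta\ge0.94$ the Taylor coefficients of order at least $3$ of the difference are positive. So $\eta\le\beta\tanh u$ as soon as
\[
0.05\beta-\Big(\frac{1+c}2-\frac\beta3\Big)u+0.341u^2+\frac{u^4}{30}\ge0 .
\]
This convex function of $u$ is positive everywhere if $\beta=1$. It is positive for $u\le0.282$ and for $u\ge0.485$ if $\beta=0.97$, and for $u\ge0.558$ if $\beta=0.94$.
\end{proof}

Parametrize $\partial E$ counterclockwise with constant speed $\ell=P(E)/2\pi$ by $z(\theta)=\sum a_me^{im\theta}$. Put $c_m=ma_m/\ell$ and, for $m\ne0$, $Q_m=(1-1/m)|c_m|^2\ge0$. As in Hurwitz's proof of the isoperimetric inequality,
\begin{equation}\label{hur}
\sum|c_m|^2=1,\qquad\sum Q_m=x,\qquad\sum c_{m+1}\bar c_m=0,\qquad\Big|\sum c_mc_{-m}\Big|=\eta .
\end{equation}
The third identity holds because $|z'|$ is constant. We group the modes by the value of $m(m-1)$:
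\[
x=Q_{-1}+Q_2+Q'+Q'',\qquad Q'=Q_{-2}+Q_3,\qquad Q''=\sum_{m\le-3}Q_m+\sum_{m\ge4}Q_m .
\]
The following consequence of \eqref{hur} and Lemma \ref{aniso}(ii) is proved in Appendix \ref{app:F}.

\begin{lemma}\label{fourier}
We have $Q_{-1}+\omega Q_2-0.9\,Q''\le\kappa x$, with the following constants.
\[
\begin{array}{c|cccc}
p&[1,1.04]&[1.04,1.09]&[1.09,1.16]&[1.16,1.29]\\\hline
\kappa&0.58&0.69&0.745&0.815\\
\omega&1.1&1.15&1.25&1.05
\end{array}
\]
\end{lemma}

\section{Smoothing the boundary}\label{sec:smooth}
We now improve \eqref{PW}. Let $E$ be a $C^1$ Jordan domain with area $\pi v$, perimeter $2\pi\ell$ and $x<1/2$. Fix $k$ and $\rho$, recall \eqref{data}, and define
\begin{equation}\label{gamma}
\begin{gathered}
\tau=\frac A{2b},\qquad\mu_m=\frac{\tau m(m-1)}{1+\tau m(m-1)},\\
\gamma_m=A\mu_m\Big[(2-\mu_m)\frac{m/\ell-1}{m-1}-(1-\mu_m)\Big(1+\frac\tau{10}\Big)\ell\Big]\qquad(m\ne0,1).
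\end{gathered}
\end{equation}
Self-intersections will be controlled by
\[
\bar r=\frac\ell2\big(1-\sqrt{1-2x}\big),\qquad
\underline r=\frac\ell2\sqrt{1-\tfrac32x}\,\big(1+\sqrt{1-2x}\big),\qquad C=\frac{b^2}{k^2}+U_1^2+2A .
\]

\begin{proposition}\label{smooth}
Assume that $\tau\le\frac12$, $\bar r\le\frac25$ and $(U_1^2-A)\bar r\le2(A-A_+)$. Assume also one of the conditions
\[
{\rm(a)}\ \ (U_1^2+2A)\bar r\le2A_+,\qquad
{\rm(b)}\ \ C\le\frac{11}{16}\ \text{ and }\ \frac{2C^2}{11b}\le\min\Big\{A_+,\frac25A\Big\}.
\]
Then
\[
Y_k(E)/\pi\le\Phi_k-\ell^2\sum_{m\ne0,1}\gamma_mQ_m+2\int(-\delta-\underline r)_+\,g(\delta)\,d\delta .
\]
The last term vanishes if $\underline r\ge1-\rho$.
\end{proposition}

\begin{proof}
\noindent{\bf Step 1: the smoothed curve.} Let $\zeta=\sum(1-\mu_m)a_me^{im\theta}$. Since
\[
1-\mu_m=\big(1-\tau/4+\tau(m-1/2)^2\big)^{-1},
\]
$\zeta$ is the convolution of $z$ with a modulated exponential kernel of total mass $(1-\tau/4)^{-1}$. Hence $|\zeta'|\le\ell/(1-\tau/4)$. Put
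\[
\tilde\ell^{\,2}=\sum m^2(1-\mu_m)^2|a_m|^2,\qquad\tilde v=\sum m(1-\mu_m)^2|a_m|^2 .
\]
The length of $\zeta$ is at most $2\pi\tilde\ell$, and its winding number $w$ satisfies $\int w=\pi\tilde v$. We have
\begin{equation}\label{tilde}
(1-\tfrac32x)\ell^2\le\tilde\ell^{\,2}\le\ell^2,\qquad\tilde v\ge(1-x)\tilde\ell^{\,2}.
\end{equation}
The first bound follows from $1-(1-\mu_m)^2\le\frac32(1-1/m)$. For the last, note that $\sum(1-1/m-x)|c_m|^2=0$, that only the term $m=1$ can be negative, and that $\mu_1=0$.

By approximation in $W^{1,\infty}$, with errors that tend to zero, we may treat $\zeta$ as a polygon in general position. Its bounded faces are simply connected, and $w$ changes by one across each edge. Let $L_j$ be the length of the edges between $\{w=j-1\}$ and $\{w=j\}$. Let $\pi r_j^2$ be the area of $\{w\ge j\}$ if $j\ge1$, and of $\{w<j\}$ if $j\le0$. Then $2\pi r_j\le L_j$, so
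\[
\sum_j r_j\le\tilde\ell,\qquad\sum_{j\ge1}r_j^2\ge\tilde v\ge(1-x)\tilde\ell^{\,2}.
\]
Since $r_1\ge r_2\ge\dots$, we get $r_1\ge\tilde\ell/2$ and $r_1^2+(\tilde\ell-r_1)^2\ge(1-x)\tilde\ell^{\,2}$. With \eqref{tilde}, this gives
\begin{equation}\label{layers}
L_1\ge2\pi\underline r,\qquad \pi r_j^2\le\bar rL_j/2\quad(j\ne1).
\end{equation}

\noindent{\bf Step 2: the test function.} Let $\delta\ge0$ be the distance to $\zeta$. Set $u=U(\delta)$ on $\{w=0\}$, $u=U(-\delta)$ on $\{w=1\}$, and $u=U_1$ on $\{w<0\}$. On $\{w\ge2\}$ set $u=U_1$ in case (a), and $u=U_1+\min\{b\delta,1/4\}$ in case (b). Then $u$ is $b$-Lipschitz and equals $U_1$ on $\zeta$. Its energy in \eqref{var} is
\begin{equation}\label{split}
\pi\nu v+\pi A(v-\tilde v)+2\int(U_1-u)(\chi_E-w)+\int\Theta,
\end{equation}
where $\Theta=k^{-2}|\nabla u|^2+u^2+(1-2u-\nu)w$.

Consider the homotopy $z_\sigma=(1-\sigma)z+\sigma\zeta$. Up to sign, its degree is $\chi_E-w$. Moreover $|u(z_\sigma)-U_1|\le b(1-\sigma)|z-\zeta|$. By the area formula, the third term of \eqref{split} is at most
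\begin{equation}\label{sweep}
2b\int_0^1\!\!\int_0^{2\pi}(1-\sigma)|z-\zeta|^2|z_\sigma'|\,d\theta\,d\sigma\le2\pi b\Big(1+\frac\tau{10}\Big)\ell\sum\mu_m^2|a_m|^2 .
\end{equation}

\noindent{\bf Step 3: the faces.} We have $\Theta=g(\delta)$ on $\{w=0\}$ and $\Theta=g(-\delta)$ on $\{w=1\}$. By \eqref{nagy} and \eqref{layers}, these two sets contribute at most
\[
A_+(L_0+L_1)+(A-A_+)(L_1+L_2)+2\pi\int\delta g+2\pi\int(-\delta-\underline r)_+g .
\]
We claim that the other faces contribute at most
\begin{equation}\label{rest}
(A-A_+)L_0+A_+L_2+A\sum_{j\ge3}L_j .
\end{equation}
On $\{w<0\}$ we have $\Theta\le U_1^2-A$, and \eqref{layers} gives the first term. In case (a), the integral over $\{w\ge2\}$ is $(U_1^2+2A)\pi r_2^2+A\sum_{j\ge3}\pi r_j^2$, and \eqref{layers} applies again. In case (b), using $U_1\le1/2$, we have
\[
\Theta\le\big(C-\tfrac{11}4b\delta\big)_++(w-2)A\qquad\text{on }\{w\ge2\}.
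\]
By \eqref{nagy}, the first summand contributes at most $\frac{2C^2}{11b}(L_2+2\sum_{j\ge3}L_j)$. By \eqref{layers}, the second contributes at most $\frac15A\sum_{j\ge3}L_j$. This proves \eqref{rest}. Therefore
\[
\int\Theta\le2\pi A\tilde\ell+2\pi\int\delta g+2\pi\int(-\delta-\underline r)_+g .
\]
Insert this and \eqref{sweep} in \eqref{split}. The result follows from \eqref{mom}, from $2\tilde\ell\le2\ell-(\ell^2-\tilde\ell^{\,2})/\ell$, and from $m(m-1)|a_m|^2=\ell^2Q_m$.
\end{proof}

\section{Proof of Proposition \ref{short}}\label{sec:short}
Suppose that $E$ is a minimizer with $t\le t_1$ and $1<p<\sqrt2$. By Lemma \ref{jordan} it is a Jordan domain. We choose $\rho$ and $v$ according to the value of $p$, as in Table \ref{tab:par}. We dilate $E$, and the disks in \eqref{Hstar}, so that $|E|=\pi v$. Then $\ell=p\sqrt v$. Put
\[
D_k=\frac{Y_k[H_*]-Y_k(E)}\pi,
\]
where
\[
\frac{Y_k[H_*]}\pi=2v\Big[B(k\sqrt v)+d\,\frac{B(k\sqrt{v/2})-B(k\sqrt v)}{\sqrt2-1}\Big].
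\]
By \eqref{comp}, Lemma \ref{dyadic} and Lemma \ref{aniso}(i),
\begin{equation}\label{goal}
\sum_kk^sD_k\le0.0008\,d .
\end{equation}
We will contradict this bound.

\begin{table}[ht]
\[
\begin{array}{c|c|cc|ccc}
\text{case}&p&\rho^2&v&\bar r\le&\underline r\ge&\min_{1/4\le k\le2}\frac{2A_+}{U_1^2+2A}\ge\\\hline
1&(1,1.04]&0&1&0.042&0.94&0.25\\
2&[1.04,1.09]&1/16&15/16&0.092&0.84&0.27\\
3&[1.09,1.16]&1/8&7/8&0.165&0.72&0.29\\
4&[1.16,1.29]&1/4&3/4&0.308&0.51&0.32\\
5&[1.29,1.37]&1/2&7/16&0.338&0.31&0.37\\
6&[1.37,\sqrt2]&1/2&7/16&&&
\end{array}
\]
\caption{The parameters.}\label{tab:par}
\end{table}

\noindent{\bf Small and large $k$.} In Appendix \ref{app:B} we show that
\begin{equation}\label{tails}
D_k\ge0\quad(k\le1/8),\qquad D_k\ge-\frac{2.15\,d}{k^3\sqrt v}\quad(k\ge16).
\end{equation}
So every partial sum of $\sum_{k\ge16}kD_k$ is at least $-0.0112\,d/\sqrt v$.

\medskip
\noindent{\bf The six values $1/4\le k\le8$.} In case 6 we use \eqref{PW}. In the other cases we use Proposition \ref{smooth}, whose hypotheses we now check. We always have $\tau<0.44$ and $U_1^2-A\le5.5(A-A_+)$. For $k\le2$, condition (a) holds by Table \ref{tab:par}. For $k=4$ and $k=8$ we have $C<0.681$ and $2C^2/(11b)<\min\{0.91A_+,0.35A\}$, so (b) holds.

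In cases 2 to 5 we have $\underline r\ge1-\rho$. In case 1, $\underline r\ge1-2d$ and $g\le\nu k^2r^2$ for $r=1+\delta\le0.08$. The last term in Proposition \ref{smooth} therefore changes $\sum kD_k$ by at most
\begin{equation}\label{extra}
\tfrac16(2d)^4\sum_{1/4\le k\le8}k^3\nu\le0.0003\,d .
\end{equation}

In all cases $\gamma_m$ is increasing both in $\mu_m$ and in $\frac{m/\ell-1}{m-1}$. In case 5 we have $\ell<1$, so $\gamma_m\ge\gamma_{-1}>0$ for all $m$. In cases 1 to 4 we have $\ell\ge1$, so $\gamma_{-2}\ge\gamma_3$, and $\gamma_m\ge\gamma_4$ for the modes in $Q''$. Up to \eqref{extra}, we thus have
\begin{equation}\label{Dk}
D_k\ge\hat D_k:=\frac{Y_k[H_*]}\pi-\Phi_k+(\ell^2-v)\big(\xi_1\gamma_{-1}+\xi_2\gamma_2+\xi_3\gamma_3+\xi_4\gamma_4\big).
\end{equation}
Here $\xi=0$ in case 6 and $\xi=(1,0,0,0)$ in case 5. In cases 1 to 4, $\xi=(Q_{-1},Q_2,Q',Q'')/x$. By Lemma \ref{fourier}, this vector lies in the polytope
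\[
\xi_i\ge0,\qquad\textstyle\sum\xi_i=1,\qquad\xi_1+\omega\xi_2-0.9\,\xi_4\le\kappa .
\]
Its vertices are $(0,0,1,0)$, $(0,0,0,1)$, and the four points where the last constraint is active and only one of $\xi_1,\xi_2$ and one of $\xi_3,\xi_4$ are nonzero.

For fixed $\xi$, the function $\hat D_k$ is concave in $\ell$. Indeed, its first two terms are affine, and
\[
(\ell^2-v)\gamma_m=X\frac m{m-1}\Big(\ell-\frac v\ell\Big)-X\frac{\ell^2-v}{m-1}-Z(\ell^3-v\ell)
\]
with constants $X,Z>0$. Each term is concave if $m\ge2$. If $m=-1$, the second derivative is at most $X-6Z\ell$, which is negative because $X\le3Z$.

To bound from below the quantities
\[
S_K=\frac1d\sum_{1/4\le k\le K}k\hat D_k,
\]
it is therefore enough to evaluate them at the vertices and at the ends of each interval. In case 1 the right end suffices, since $\hat D_k=0$ at $p=1$. Table \ref{tab:S} gives the outcome of this evaluation of \eqref{data}, \eqref{PW}, \eqref{gamma} and \eqref{Dk}. The row $p=1.37$ is computed with $\xi=0$ and serves for both cases.

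\begin{table}[ht]
\[
\begin{array}{cc|cccccc|c}
\text{case}&p&K=1/4&1/2&1&2&4&8&11.2/\sqrt v\le\\\hline
1&1.04&7&31&68&56&24&16&11.20\\
2&1.04&6&28&65&64&31&21&11.57\\
2&1.09&6&28&67&71&31&17&11.57\\
3&1.09&5&25&61&67&30&15&11.98\\
3&1.16&5&25&64&73&34&16&11.98\\
4&1.16&4&19&51&65&34&15&12.94\\
4&1.29&4&20&55&77&45&21&12.94\\
5&1.29&1&9&29&53&45&19&16.94\\
5,6&1.37&1&8&26&52&47&19&16.94\\
6&\sqrt2&1&8&28&59&62&37&16.94
\end{array}
\]
\caption{Lower bounds for $10^3S_K$, valid at all vertices.}\label{tab:S}
\end{table}

\medskip
\noindent{\bf Conclusion.} Let $T_K=\sum_{1/4\le k\le K}kD_k$. By \eqref{tails}, \eqref{extra} and Table \ref{tab:S}, we have $T_K\ge0$ for all $K$, and $T_K\ge0.002\,d$ for $K\ge1$. Summation by parts gives, for every $s\in(0,1)$,
\[
\sum_kk^sD_k\ge\sum_{K\ge1/4}\big(K^{s-1}-(2K)^{s-1}\big)T_K\ge0.002\,d .
\]
This contradicts \eqref{goal}. \qed

\appendix
\section{Proof of Lemma \ref{fourier}}\label{app:F}
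We write $n_m=|c_m|$ and $y=n_2$. We split the third interval at $p=1.12$. In each of the five resulting ranges, $x\le X$ and $\eta\le\beta\sqrt x$, where $X$ and $\beta$ are given below. The other columns are explained in the proof.
\[
\begin{array}{cccc|ccc|cc}
X&\beta&\kappa&\omega&\bar y&\underline n&\sigma&\mathcal L\ge&\beta\sqrt X\le\\\hline
0.0755&0.97&0.58&1.1&0.035&0.9640&0.39&0.268&0.267\\
0.1584&1&0.69&1.15&0.064&0.9318&0.48&0.401&0.398\\
0.2029&1&0.745&1.25&0.076&0.9174&0.53&0.463&0.451\\
0.2569&0.97&0.745&1.25&0.102&0.8927&0.54&0.493&0.492\\
0.3991&0.94&0.815&1.05&0.152&0.8418&0.58&0.596&0.594
\end{array}
\]
Suppose that the lemma fails. Since $Q_{-1}=2n_{-1}^2$ and $Q_2=y^2/2$,
\begin{equation}\label{A1}
\begin{gathered}
Q'+1.9Q''\le\epsilon:=(1-\kappa)x+\tfrac12(\omega-1)y^2,\qquad n_3^2\le\tfrac32(1-\kappa/\omega)x,\\
4n_{-1}^2\ge2\kappa x-\omega y^2+1.8Q'' .
\end{gathered}
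\end{equation}
The first two identities in \eqref{hur} give
\begin{equation}\label{A2}
n_1^2\ge1-2x+\tfrac13n_3^2,\qquad n_1^2\ge1-\tfrac12x-\tfrac34y^2-\epsilon .
\end{equation}

\noindent{\bf The coefficient $c_2$ is small.} Since $c_0=0$, the third identity in \eqref{hur} gives
\[
y(n_1-n_3)\le n_{-1}n_{-2}+\sum_{m\ge3}n_mn_{m+1}+\sum_{m\ge2}n_{-m}n_{-m-1}.
\]
Use $ab\le\frac14a^2+b^2$ for the negative indices and $ab\le\frac13a^2+\frac34b^2$ for the positive ones. The right side is then at most $\frac18Q_{-1}+\frac56Q_{-2}+\frac12Q_3+\frac{13}9Q''$. Eliminating $Q_{-1}$, we get
\begin{equation}\label{A3}
y(n_1-n_3)\le\tfrac18x-\tfrac1{16}y^2+\tfrac{17}{24}\epsilon-\tfrac29n_3^2 .
\end{equation}
Drop the last term, and use the bound on $n_3$ and the first bound in \eqref{A2}. This gives $y\le0.4$ in the first four rows and $y\le0.65$ in the last. In the last row, the second bound in \eqref{A2} then improves this to $y\le0.4$.

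Next, $yn_3-\frac29n_3^2\le\frac98y^2$, so \eqref{A2} and \eqref{A3} imply
\begin{equation}\label{A4}
y\sqrt{1-\tfrac12x-\tfrac34y^2-\epsilon}\le\tfrac18x+\tfrac{17}{16}y^2+\tfrac{17}{24}\epsilon .
\end{equation}
The left side is concave in $y$ and the right side is convex. For $x=X$, and hence for $x\le X$, the inequality fails at $y=\bar y$ and at $y=0.4$. Thus $y\le\bar y$ and $n_1\ge\underline n$. Using these bounds in \eqref{A4} once more gives $y\le\bar yx/X$.

\medskip
\noindent{\bf The anisotropy is too large.} By the last identity in \eqref{hur} and Young's inequality,
\[
2n_1n_{-1}\le\eta+2yn_{-2}+2\sum_{m\ge3}n_mn_{-m}\le\eta+\frac{2y^2}{3\sigma}+\sigma Q'+\frac9{8\sigma}Q'' .
\]
On the other hand, \eqref{A1} and $2n_{-1}\le\sqrt{2x}$ give
\[
2n_{-1}\ge\sqrt{2\kappa x-\omega y^2}+0.9\,Q''/\sqrt{2x}.
\]
In each row, $\frac9{8\sigma}\le1.9\sigma+0.9\,\underline n/\sqrt{2X}$. Therefore
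\[
\beta\sqrt x\ge\eta\ge\underline n\sqrt{2\kappa x-\omega y^2}-\frac{2y^2}{3\sigma}-\sigma\epsilon .
\]
Let $\mathcal L$ be the value of the right side at $x=X$, $y=\bar y$. Since $y\le\bar yx/X$, the right side is at least $\mathcal L\sqrt{x/X}$. So $\beta\sqrt X\ge\mathcal L$, contrary to the table. \qed

\section{Estimates on Bessel functions}\label{app:B}
We prove \eqref{tails}. Rescale $E$ to area $\pi$, so that $k$ becomes $y=k\sqrt v$, and apply \eqref{PW} with $\rho=0$. This gives $D_k\ge2vd\,\Xi(y)$, where
\[
\Xi(y)=\frac{B(y/\sqrt2)-B(y)}{\sqrt2-1}-A(y),\qquad A(y)=2B(y)+yB'(y)-y^2K_1(y)^2 .
\]
Let $J(y)=yK_1(y)$, so that $J'=-yK_0$. Integrating by parts in $Y_y(B_1)$ we get
\[
B(y)=\frac1\pi\int_0^2\sqrt{1-r^2/4}\;J(yr)\,dr .
\]

Let $y\le1/8$. Then $J(yr/\sqrt2)-J(yr)\ge\frac14y^2r^2K_0(r/8)$. The measure $\frac1\pi r^2\sqrt{1-r^2/4}\,dr$ has mass $1/2$ and barycenter less than $1.36$. By Jensen's inequality,
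\[
B(y/\sqrt2)-B(y)\ge\tfrac18y^2K_0(0.17)>0.23\,y^2 .
\]
The function $W$ introduced after \eqref{mom} satisfies $W'=-2y^{-2}U'^2/r$, so $A=2y^{-2}\int U'^2\,dr/r$. Since $|U'|\le\frac12y^2\min\{r,1/r\}$, we have $A\le y^2/2$. Hence $\Xi(y)>0$.

Let $k\ge16$, so that $y^2\ge112$. We have $\Xi(y)\ge\frac1\pi\int_0^2\phi(r)J(yr)\,dr$, where
\[
\phi(r)=\frac{\sqrt{(2-r^2)_+}-\sqrt{1-r^2/4}}{\sqrt2-1}-\frac1{\sqrt{1-r^2/4}} .
\]
The Taylor coefficients of $\phi$ at $0$ are nonpositive. Evaluating at $r=1.2$, we find $\phi\ge-0.677r^2-0.2r^4$ on $[0,1.2]$. Also $\int_{1.2}^2|\phi|\le3$. Since $\int_0^\infty r^2J=3\pi/2$ and $\int_0^\infty r^4J=45\pi/2$,
\[
-2y^3\,\Xi(y)\le2.031+9y^{-2}+\tfrac6\pi y^3J(1.2y)<2.15 .
\]
This proves \eqref{tails}.

As a check for the reader who reproduces the tables, we list the values of $A$ and $b$ from \eqref{data} to four decimals.
\[
\begin{array}{cc|cccccc}
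&\rho^2&k=1/4&1/2&1&2&4&8\\\hline
A&0&0.0254&0.0756&0.1618&0.1971&0.1262&0.0629\\
&1/16&0.0193&0.0580&0.1283&0.1712&0.1229&0.0629\\
&1/8&0.0156&0.0470&0.1070&0.1524&0.1193&0.0628\\
&1/4&0.0102&0.0314&0.0749&0.1192&0.1095&0.0625\\
&1/2&0.0039&0.0124&0.0320&0.0614&0.0773&0.0586\\\hline
b&0&0.0295&0.1068&0.3402&0.8899&1.9493&3.9762\\
&1/16&0.0278&0.1013&0.3280&0.8777&1.9470&3.9762\\
&1/8&0.0260&0.0956&0.3145&0.8615&1.9422&3.9761\\
&1/4&0.0225&0.0837&0.2838&0.8164&1.9210&3.9750\\
&1/2&0.0152&0.0581&0.2085&0.6659&1.7783&3.9410
\end{array}
\]

\end{document}
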